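\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Harmonic forms and the curvature operator of the second kind]{Harmonic forms, projective planes and the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

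\begin{abstract}
We prove that a closed $n$-dimensional Riemannian manifold with $\frac{3(n+2)}{4n}p(n-p)$-nonnegative curvature operator of the second kind, $2\le p\le n-2$, has vanishing $p$-th Betti number, unless it is flat or homothetic to the complex, quaternionic or Cayley projective plane. This threshold is three quarters of that of $\mathbb{S}^p\times\mathbb{S}^{n-p}$. It has the optimal order in every degree,and the factor $\frac34$ is the best possible. In the middle degree it is quadratic in $n$, whereas the earlier thresholds are linear. We also obtain a local version for parallel forms under either sign of the curvature, and a threshold for the second Betti number that is optimal up to an additive constant. The main idea is to evaluate an eigenform of the Weitzenb\"ock operator on a complex $p$-plane where its modulus is largest.
\end{abstract}

\maketitle

\section{Introduction}

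Let $(M^n,g)$ be a Riemannian manifold. Its curvature tensor induces on traceless symmetric two-tensors the bilinear form
\[
\Ro(\varphi,\psi)=\sum R_{ijkl}\varphi_{il}\psi_{jk},
\]
known as the \emph{curvature operator of the second kind}. Write $\lambda_1\le\dots\le\lambda_N$ for its eigenvalues, where $N=\frac{(n-1)(n+2)}2$, and put
\[
\Sigma_\alpha=\lambda_1+\dots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lceil\alpha\rceil},\qquad 1\le\alpha\le N.
\]
One calls $\Ro$ \emph{$\alpha$-positive} if $\Sigma_\alpha>0$ everywhere, \emph{$\alpha$-nonnegative} if $\Sigma_\alpha\ge0$ everywhere, and \emph{$\alpha$-nonpositive} if $-\Ro$ is $\alpha$-nonnegative. These conditions weaken as $\alpha$ grows, and for $\alpha=N$ they only prescribe the sign of the scalar curvature.

A basic problem is to find out how much topology is allowed at each value of $\alpha$. For small $\alpha$ there are sphere theorems. Cao, Gursky and Tran \cite{CGT} and Li \cite{Li24} proved Nishikawa's conjecture \cite{Nis} for $\alpha=2$ and $\alpha=3$, respectively; see \cite{Li22,LiNew,CW} for later results. For large $\alpha$, the reference points are the product manifolds, whose thresholds were determined by Li. Set
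\[
A_{p,n-p}=\frac{n+2}{n}\,p(n-p).
\]

\begin{theorem}[Li \cite{LiProd}]\label{thm Li}
A nonflat Riemannian product with factors of dimensions $p$ and $n-p$ cannot have $\alpha$-nonnegative or $\alpha$-nonpositive curvature operator of the second kind with $\alpha<A_{p,n-p}$. The product $\mathbb S^p\times\mathbb S^{n-p}$ of unit spheres is $A_{p,n-p}$-nonnegative.
\end{theorem}

This concerns product metrics only. It says nothing about other metrics on $\mathbb S^p\times\mathbb S^{n-p}$, or about other manifolds with cohomology in degree $p$. For those, the closest earlier work is that of Nienhaus, Petersen and Wink \cite{NPW}, which extends a theorem of Ogiue and Tachibana \cite{OT} by the method of \cite{PW}. They showed that a closed $\frac{n+2}2$-nonnegative manifold is flat or a rational homology sphere, and they gave a threshold for each individual Betti number. These thresholds are $O(n)$ in all degrees, and about $\frac32n$ in the middle degree, where $A_{p,n-p}$ is about $\frac14n^2$.

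Our main theorem closes this gap up to the factor $\frac34$, and shows that this factor is forced by the three projective planes. Set
\[
k_{n,p}=\frac34A_{p,n-p}=\frac{3(n+2)}{4n}\,p(n-p).
\]

\begin{theorem}\label{thm main}
Let $(M^n,g)$ be a closed Riemannian manifold and let $2\le p\le n-2$. If $M$ has $k_{n,p}$-nonnegative curvature operator of the second kind, then at least one of the following is true:
\begin{enumerate}
\item $b_p(M)=0$;
\item $M$ is flat;
\item $n=2p\in\{4,8,16\}$, and $M$ is homothetic to $\mathbb{CP}^2$, $\mathbb{HP}^2$ or $\mathbb{OP}^2$ with its symmetric metric.
\end{enumerate}
\end{theorem}

All three planes occur. They are $4\frac12$-, $15$- and $54$-nonnegative, and these numbers are $k_{4,2}$, $k_{8,4}$ and $k_{16,8}$; see Example \ref{ex planes}. They are $\alpha$-positive for every larger $\alpha$, so the constant $\frac34$ cannot be increased in the following corollary. Moreover, $\mathbb S^p\times\mathbb S^{n-p}$ shows that for no pair $(n,p)$ can the threshold be improved by more than a factor $\frac43$.

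\begin{corollary}\label{cor}
Let $(M^n,g)$ be a closed Riemannian manifold with $k_{n,p}$-positive curvature operator of the second kind, where $2\le p\le\frac n2$. Then $b_j(M)=0$ for $p\le j\le n-p$.
\end{corollary}

For even $n$ we have $k_{n,n/2}>\frac38N$. Thus the middle Betti number, and with it the signature, vanishes as soon as the lowest three eighths of the eigenvalues have positive sum. To our knowledge, no vanishing theorem for Betti numbers of general Riemannian manifolds was previously known with $\alpha$ a fixed fraction of $N$.

Li \cite{Li22} conjectured that a closed manifold with $(n+\frac{n-2}n)$-positive $\Ro$ is diffeomorphic to a spherical space form. Since $k_{n,2}\ge n+\frac{n-2}n$, Corollary \ref{cor} applies to such manifolds in all degrees from $2$ to $n-2$. We do not prove the conjecture, because harmonic forms detect neither torsion nor the smooth structure.

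The rigidity part of Theorem \ref{thm main} is local and holds for both signs. It is the counterpart of Theorem \ref{thm Li} in which the volume form of a factor is replaced by an arbitrary parallel form; compare \cite{NPWW}.

\begin{theorem}\label{thm local}
Let $(M^n,g)$ be a Riemannian manifold, possibly incomplete, with a nonzero parallel $p$-form, where $2\le p\le n-2$.
\begin{enumerate}
\item If $\Ro$ is $k_{n,p}$-nonnegative, then $M$ is flat, or $n=2p$ and $M$ is locally homothetic to $\mathbb{CP}^2$, $\mathbb{HP}^2$ or $\mathbb{OP}^2$.
\item If $\Ro$ is $k_{n,p}$-nonpositive, then $M$ is flat, or $n=2p$ and $M$ is locally homothetic to $\mathbb{CH}^2$, $\mathbb{HH}^2$ or $\mathbb{OH}^2$.
\end{enumerate}
\end{theorem}

Both theorems come from a pointwise inequality for the curvature term in the Weitzenb\"ock formula $dd^*+d^*d=\nabla^*\nabla+\W$.

\begin{theorem}\label{thm estimate}
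For every algebraic curvature tensor in dimension $n$ and every $p$-form $\omega$ with $2\le p\le n-2$,
\[
\langle\W\omega,\omega\rangle\ge\frac{4n}{3(n+2)}\,\Sigma_{k_{n,p}}\,|\omega|^2 .
\]
\end{theorem}

In degree two and large dimension, the factor $\frac34$ can essentially be removed.

\begin{theorem}\label{thm two}
A closed Riemannian manifold of dimension $n\ge4$ with $(2n-4)$-positive curvature operator of the second kind has $b_2=0$.
\end{theorem}

As $A_{2,n-2}=2n-\frac8n$, this statement is false with $2n$ in place of $2n-4$. We do not determine the exact threshold for an individual pair $(n,p)$, $2\le p\le n-2$, other than $(4,2)$, $(8,4)$ and $(16,8)$.

We now describe the method. A symmetric endomorphism $h$ acts on forms as a derivation $\hat h$. The approach of \cite{NPW} writes $\langle\W\omega,\omega\rangle$ as a weighted sum of eigenvalues, with weights involving $|\hat h\omega|^2$. A single weight can be as large as a fraction of order $1/n$ of the total, and this is what limits $\alpha$ to $O(n)$. We use different weights. We take an eigenform $\omega$ of $\W$ and evaluate the equation $\W\omega=\theta\omega$ on a unit decomposable \emph{complex} $p$-vector $\xi$ that maximizes $|\omega(\xi)|$. By maximality, the quadratic form $h\mapsto\re\omega(\hat h^2\xi)$ is a form of rank one plus a nonnegative form bounded independently of $n$ and $p$. Real $p$-planes would give the upper bound but not the nonnegativity. The large rank one term is then redistributed by means of the Bianchi identity. For real $\xi$ this last step uses the eigentensors of $\mathbb S^p\times\mathbb S^{n-p}$, following the model space method of \cite{LiProd}.

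Maximizing a form over a Grassmannian is an old idea. The real version defines the comass and underlies calibrated geometry \cite{HL}. The complex version is the choice of a Slater determinant of maximal overlap in the theory of many fermions \cite{KS}.

Section 2 fixes notation and recalls the Weitzenb\"ock operator. Theorem \ref{thm estimate} and Corollary \ref{cor} are proved in Section 3. Section 4 treats the case of equality and contains the proofs of Theorems \ref{thm local} and \ref{thm main}. Theorem \ref{thm two} is proved in Section 5. Manifolds are always connected, and Betti numbers are taken with real coefficients.

\section{The Weitzenb\"ock operator}

In this section we collect three elementary facts. Let $(V,g)$ be a Euclidean space of dimension $n$ and let $R$ be an algebraic curvature tensor on $V$. Our sign convention is that $K_{ij}=R_{ijij}$ is the sectional curvature in an orthonormal basis $\{e_i\}$. We identify $V$ with $V^*$, and symmetric two-tensors with symmetric matrices, with $|h|^2=\sum h_{ij}^2$.

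The formula defining $\Ro$ also defines a symmetric bilinear form $\Rb$ on the whole of $S^2(V)$. It satisfies
\begin{equation}\label{eq squares}
\Rb(x\otimes x,y\otimes y)=-R(x,y,x,y).
\end{equation}
For orthonormal $x,y$ consider the unit traceless tensors
\[
o(x,y)=\tfrac1{\sqrt2}(x\otimes y+y\otimes x),\qquad d(x,y)=\tfrac1{\sqrt2}(x\otimes x-y\otimes y),
\]
and write $o_{ij}=o(e_i,e_j)$, $d_{ij}=d(e_i,e_j)$. For $o=o(x,y)$ and $d=d(x,y)$ the definition gives
\begin{equation}\label{eq plane}
\Ro(o,o)=\Ro(d,d)=R(x,y,x,y),\qquad \Ro(o,d)=0 .
\end{equation}
In particular $\Ro$ determines $R$. By the Bianchi identity,
\begin{equation}\label{eq mixed}
\Ro(o_{ia},o_{jb})=R_{ijba}+R_{ibja}=2R_{ibja}-R_{iajb}.
\end{equation}

We identify quadratic forms with self-adjoint operators. For a quadratic form $B$ on $S^2(V)$ put $\langle R,B\rangle=\tr(\Rb B)$. If $B(h+cg)=B(h)$ for all $h$ and $c$, then $\langle R,B\rangle=\tr(\Ro B)$, with the trace taken over the space $S^2_0(V)$ of traceless tensors. Equations \eqref{eq squares} and \eqref{eq plane} immediately give the following.

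\begin{lemma}\label{lem pure}
If $B(h)=\sum_{i\ne j}w_{ij}h_{ij}^2+\sum_{i,j}y_{ij}h_{ii}h_{jj}$ with symmetric coefficients $w_{ij}$ and $y_{ij}$, then
\[
\langle R,B\rangle=\sum_{i<j}(w_{ij}-2y_{ij})K_{ij}.
\]
\end{lemma}

Let $\varepsilon_i$ be exterior multiplication by $e_i$ and let $\iota_i$ be its adjoint. An endomorphism $h$ induces the derivation $\hat h=\sum h_{ij}\varepsilon_i\iota_j$ of the exterior algebra. The Weitzenb\"ock operator is
\[
\W=\widehat{\Ric}+\frac12\sum R_{ijkl}\,\varepsilon_i\varepsilon_j\iota_k\iota_l .
\]
It is symmetric, it commutes with the Hodge star, and it equals $p(n-p)\id$ on $\Lambda^pV$ when $R$ has constant curvature $1$. It annihilates every form that is annihilated by all the curvature endomorphisms $R(x,y)$. The next identity is taken from \cite{NPW}; see also \cite[Section 3]{BNPSW}.

\begin{lemma}\label{lem W}
If $\Rb=\sum_sr_s\,h_s\otimes h_s$ with $r_s\in\R$ and $h_s\in S^2(V)$, then
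\[
\frac32\W=\widehat{\Ric}+\sum_sr_s\,\hat h_s^{\,2}.
\]
\end{lemma}

\begin{proof}
We have $\sum_sr_s(h_s)_{il}(h_s)_{jk}=\frac12(R_{ijkl}+R_{ikjl})$, and hence $\sum_sr_sh_s^2=\frac12\Ric$. Moreover
\[
\hat h^2=\widehat{h^2}+\sum h_{il}h_{jk}\,\varepsilon_i\varepsilon_j\iota_k\iota_l .
\]
The part of $R_{ikjl}$ that is skew in $k,l$ equals $\frac12R_{ijkl}$, by the Bianchi identity. Therefore $\sum_sr_s\hat h_s^2=\frac12\widehat{\Ric}+\frac34\sum R_{ijkl}\varepsilon_i\varepsilon_j\iota_k\iota_l$.
\end{proof}

Finally we record Ky Fan's principle together with its equality case.

\begin{lemma}\label{lem Fan}
Let $T$ be a self-adjoint operator on $S^2_0(V)$ with $0\le T\le\id$ and $\tr T=\alpha\ge1$. Put $\mu=\lambda_{\lceil\alpha\rceil}$, and write $\Ro=\mu\id+\mathsf P-\mathsf N$, where $\mathsf P,\mathsf N\ge0$ are the positive and negative parts of $\Ro-\mu\id$. Then
\[
\tr(\Ro T)\ge\Sigma_\alpha=\alpha\mu-\tr\mathsf N .
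\]
If equality holds, then $T=0$ on $\im\mathsf P$ and $T=\id$ on $\im\mathsf N$.
\end{lemma}

\begin{proof}
The formula for $\Sigma_\alpha$ is a restatement of its definition. It gives
\[
\tr(\Ro T)-\Sigma_\alpha=\tr(\mathsf PT)+\tr(\mathsf N(\id-T)).
\]
The product of two nonnegative operators has nonnegative trace, and the trace is zero only if the product is zero.
\end{proof}

\section{Vanishing of Betti numbers}

The goal of this section is Theorem \ref{thm estimate}. By Hodge duality we may assume $2\le p\le q$, where $q=n-p$. Throughout, we write
\[
\ell=\frac{2n}{n+2},\qquad\text{so that}\qquad 1<\ell<2\quad\text{and}\quad k_{n,p}=\frac{3pq}{2\ell}.
\]
The theorem will follow from the next proposition.

\begin{proposition}\label{prop key}
For every nonzero $\omega\in\Lambda^pV$ there is a self-adjoint operator $\Theta$ on $S^2_0(V)$ with the following properties.
\begin{enumerate}
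\item $0\le\Theta\le\ell\id$ and $\tr\Theta=\frac32pq$.
\item If $R$ is any algebraic curvature tensor for which $\W\omega=\theta\omega$, then $\tr(\Ro\Theta)=\frac32\theta$.
\end{enumerate}
\end{proposition}

We construct $\Theta$ and verify these properties in three lemmas.

Extend $\omega$ to a complex linear functional on $\Lambda^p(V\otimes\C)$. Among the decomposable complex $p$-vectors of Hermitian norm one, choose $\xi$ with $|\omega(\xi)|$ maximal. After scaling $\omega$ and multiplying $\xi$ by a phase, we have $\omega(\xi)=1$. We call such a $\xi$ a \emph{maximizer}.

If $p=2$, we take the maximizer to be real. This is possible because, for unit complex vectors $z,w$, the number $|\omega(z\wedge w)|$ is at most the operator norm of the skew matrix $\omega$, and that norm is attained on a real orthonormal pair. If $p\ge3$, any maximizer will do.

Let $E\subset V\otimes\C$ be the $p$-plane of $\xi$, let $E^\perp$ be its Hermitian complement, and let $\Pi$ be the Hermitian projection onto $E$. For $h\in S^2(V)$ put
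\[
X_h=(\id-\Pi)h\Pi,\qquad t(h)=\re\,\omega(\hat X_h^2\xi).
\]
Thus $t$ is a real quadratic form on $S^2(V)$. We write $|X_h|$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem max}
For every $h\in S^2(V)$ we have $|t(h)|\le|X_h|^2$, and
\[
\omega(\hat h\xi)=\tr(\Pi h),\qquad \re\,\omega(\hat h^2\xi)=(\tr\Pi h)^2+|X_h|^2+t(h).
\]
\end{lemma}

\begin{proof}
Write $\xi=z_1\wedge\dots\wedge z_p$ with a unitary basis $\{z_i\}$ of $E$. Let $X:E\to E^\perp$ be complex linear, and extend it by zero on $E^\perp$. For $s\in\C$ the $p$-vector
\[
\xi_s=(z_1+sXz_1)\wedge\dots\wedge(z_p+sXz_p)=\xi+s\hat X\xi+\tfrac12s^2\hat X^2\xi+O(|s|^3)
\]
is decomposable, and $|\xi_s|=1+\frac12|s|^2|X|^2+O(|s|^4)$. Maximality gives $\re\omega(\xi_s)\le|\xi_s|$. Since the argument of $s$ is arbitrary, we obtain
\begin{equation}\label{eq variation}
\omega(\hat X\xi)=0,\qquad|\omega(\hat X^2\xi)|\le|X|^2 .
\end{equation}
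This proves the bound on $t$.

Decompose $\Lambda^p(V\otimes\C)$ into the spaces $F_j=\Lambda^{p-j}E\wedge\Lambda^jE^\perp$. The vectors $\hat X\xi$ fill $F_1$, so $\omega$ vanishes on $F_1$. The first identity now follows from $\hat h\xi=\tr(\Pi h)\xi+\hat X_h\xi$.

The vector $\hat h^2\xi$ lies in $F_0\oplus F_1\oplus F_2$. As $\hat h$ is Hermitian, its component in $F_0$ is $|\hat h\xi|^2\xi=((\tr\Pi h)^2+|X_h|^2)\xi$. The only block of $h$ that raises $j$ is $X_h$, so the component in $F_2$ is $\hat X_h^2\xi$. This gives the second identity.
\end{proof}

Next we put $E$ in normal form. Apply Takagi's factorization to the restriction to $E$ of the complex bilinear extension of $g$. It yields a unitary basis of $E$ with $g(z_i,z_j)=c_i\delta_{ij}$ and $0\le c_i\le1$. The real and imaginary parts of the $z_i$ are then mutually orthogonal. As $2p\le n$, there is an orthonormal basis $\{e_i\}$ of $V$ such that
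\[
z_i=\sqrt{\tfrac{1+c_i}2}\;e_i+\sqrt{-1}\,\sqrt{\tfrac{1-c_i}2}\;e_{p+i},\qquad1\le i\le p .
\]
Define
\[
\sigma_i=c_i\ \text{ and }\ \sigma_{p+i}=-c_i\quad(i\le p),\qquad\sigma_j=-1\quad(j>2p),
\]
and $\tau_j=\sqrt{1-\sigma_j^2}$ for all $j$. The maximizer is real exactly when all the $\tau_j$ vanish. In that case we may use any orthonormal basis whose first $p$ vectors span the real plane of $\xi$.

In this basis $2\Pi-\id=S+\sqrt{-1}J$. Here $S=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, and $J$ is given by $Je_i=\tau_ie_{p+i}$ and $Je_{p+i}=-\tau_ie_i$ for $i\le p$, and $Je_j=0$ for $j>2p$. Hence
\[
4|X_h|^2=|h|^2-\tr(ShSh)+\tr(JhJh).
\]
Let $i\mapsto i'$ exchange $i$ and $p+i$ for $i\le p$. Then $\tr(JhJh)$ is a sum of terms $\pm\tau_i\tau_jh_{ij}h_{i'j'}$ over $i,j\le2p$, with the minus sign when $i=j$. Using $2|h_{ij}h_{i'j'}|\le h_{ij}^2+h_{i'j'}^2$ for $i\ne j$, we get
\begin{equation}\label{eq X}
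2|X_h|^2\le\frac12\sum_{i\ne j}(1-\sigma_i\sigma_j+\tau_i\tau_j)h_{ij}^2+\frac12\sum_{i\le p}\tau_i^2(h_{ii}-h_{i'i'})^2 .
\end{equation}

Now set
\[
\delta=\frac{q-p}n,\qquad\kappa_i=\sigma_i+\delta,\qquad b=\frac{n^2}{(n+2)pq}.
\]
Then $\sum_i\kappa_i=0$, and
\begin{equation}\label{eq constants}
b(1-\delta^2)=2-\ell,\qquad b(1+\delta)=\frac\ell p,\qquad b(1-\delta)=\frac\ell q .
\end{equation}
With $w_{ij}=\frac12(1-\sigma_i\sigma_j)+b\kappa_i\kappa_j$, we define two quadratic forms on $S^2(V)$:
\begin{align}
\Psi(h)&=\sum_{i\ne j}w_{ij}h_{ij}^2+\frac b2\Big(\sum_i\kappa_ih_{ii}\Big)^2,\label{eq Psi}\\
\Theta(h)&=\Psi(h)+|X_h|^2+t(h).\label{eq Theta}
\end{align}
Neither depends on a curvature tensor, and neither changes when a multiple of $g$ is added to $h$. We may therefore regard $\Theta$ as an operator on $S^2_0(V)$.

\begin{lemma}\label{lem identity}
If $\W\omega=\theta\omega$, then $\tr(\Ro\Theta)=\frac32\theta$.
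\end{lemma}

\begin{proof}
Since $\W$ is real and symmetric, $\theta=\omega(\W\xi)$. For real symmetric $h$ we have $\tr(\Pi h)=\sum_is_ih_{ii}$, where $s_i=\frac12(1+\sigma_i)$. Lemmas \ref{lem W} and \ref{lem max} give
\[
\frac32\theta=\sum_is_i\Ric_{ii}+\Big\langle R,\Big(\sum_is_ih_{ii}\Big)^2\Big\rangle+\langle R,\Theta-\Psi\rangle .
\]
By Lemma \ref{lem pure}, the first two terms on the right add up to
\[
\sum_{i<j}(s_i+s_j-2s_is_j)K_{ij}=\frac12\sum_{i<j}(1-\sigma_i\sigma_j)K_{ij}.
\]
By the same lemma, this equals $\langle R,\Psi\rangle$.
\end{proof}

The last lemma contains the bounds on $\Theta$, along with the information about equality that is needed in Section 4.

\begin{lemma}\label{lem bounds}
For every $h\in S^2(V)$ we have $0\le\Theta(h)\le\ell|h|^2$. Moreover:
\begin{enumerate}
\item If $\Theta(h)=0$, then $h$ is diagonal and $\sum_i\kappa_ih_{ii}=0$.
\item If $\Theta(h)=\ell|h|^2$ and $\xi$ is not real, then all diagonal entries of $h$ vanish.
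\item If $\Theta(h)=\ell|h|^2$ and $\xi$ is real, then $h_{ij}=0$ whenever $i\ne j$ and $\sigma_i=\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem max} gives $\Psi(h)\le\Theta(h)\le\Psi(h)+2|X_h|^2$.

The coefficient $w_{ij}$ is affine in each of the variables $\sigma_i,\sigma_j\in[-1,1]$. Its values at the corners of the square are $b(1+\delta)^2$, $b(1-\delta)^2$ and $\ell-1$, all of which are positive. So $w_{ij}>0$, which proves the lower bound and (1).

For the upper bound, let $x=(h_{11},\dots,h_{nn})\in\R^n$, and let $x_i^-=(x_i-x_{i'})/\sqrt2$ for $i\le p$. By \eqref{eq X},
\begin{equation}\label{eq upper}
\Theta(h)\le\sum_{i\ne j}u_{ij}h_{ij}^2+D(x),
\end{equation}
where
\[
u_{ij}=1-\sigma_i\sigma_j+\frac12\tau_i\tau_j+b\kappa_i\kappa_j,\qquad D(x)=\frac b2\langle\kappa,x\rangle^2+\sum_{i\le p}\tau_i^2(x_i^-)^2 .
\]

\emph{Off-diagonal entries.} Put $a_1=1-\ell/p$ and $a_2=1-\ell/q$. Both are positive, because $\ell<2$. Using \eqref{eq constants} we find
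\begin{equation}\label{eq slack}
2(\ell-u_{ij})=a_1(1+\sigma_i)(1+\sigma_j)+a_2(1-\sigma_i)(1-\sigma_j)-\tau_i\tau_j .
\end{equation}
If $\xi$ is real, the right side is nonnegative, and it is positive when $\sigma_i=\sigma_j$. If $\xi$ is not real, then $p\ge3$, so that $n\ge6$ and $pq\ge3(n-3)$. Consequently
\[
a_1a_2=1-\frac{2n^3}{(n+2)^2pq}\ge\frac14,
\]
because
\[
9(n-3)(n+2)^2-8n^3=(n-6)(n^2+15n+18)\ge0 .
\]
By the inequality of arithmetic and geometric means, the right side of \eqref{eq slack} is then at least $(2\sqrt{a_1a_2}-1)\tau_i\tau_j\ge0$. Thus $u_{ij}\le\ell$ in all cases.

\emph{Diagonal entries.} The numbers $x_i^-$ are the components of $x$ along $p$ orthonormal vectors in $\R^n$. Let $x^\perp$ be the part of $x$ orthogonal to these vectors. For the vector $\kappa$ we have $\kappa_i^-=\sqrt2\sigma_i$, while $\kappa^\perp$ has $2p$ entries $\delta$ and $n-2p$ entries $\delta-1$. It follows that
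\[
2p+|\kappa^\perp|^2=\frac{4pq}n=\frac{2\ell}b .
\]
The Cauchy--Schwarz inequality for the vectors $(\sqrt2,\dots,\sqrt2,\kappa^\perp)$ and $(\sigma_1x_1^-,\dots,\sigma_px_p^-,x^\perp)$ now gives
\[
\frac b2\langle\kappa,x\rangle^2\le\ell\Big(\sum_{i\le p}\sigma_i^2(x_i^-)^2+|x^\perp|^2\Big).
\]
Therefore
\[
D(x)\le\ell|x|^2-(\ell-1)\sum_{i\le p}\tau_i^2(x_i^-)^2\le\ell|x|^2 .
\]
Together with \eqref{eq upper}, this proves the upper bound and (3).

In the situation of (2) we have $D(x)=\ell|x|^2$. Then $\tau_ix_i^-=0$ for every $i\le p$, and the second vector in the Cauchy--Schwarz inequality is a multiple of the first. Some $\tau_i$ is nonzero, and for that $i$ we have $x_i^-=0$, so the multiple is zero. Hence $x^\perp=0$ and $\sigma_ix_i^-=\tau_ix_i^-=0$ for every $i\le p$. This means that $x=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
In view of Lemmas \ref{lem identity} and \ref{lem bounds}, it only remains to compute the trace. Apply Lemma \ref{lem identity} to the tensor of constant curvature $1$. It has $\Ro=\id$ and $\W\omega=pq\,\omega$, so $\tr\Theta=\frac32pq$.
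\end{proof}

\begin{proof}[Proof of Theorem \ref{thm estimate}]
Let $\theta$ be the smallest eigenvalue of $\W$ on $\Lambda^pV$, and apply Proposition \ref{prop key} to a corresponding eigenform. The operator $T=\Theta/\ell$ satisfies $0\le T\le\id$ and $\tr T=k_{n,p}$. By Lemma \ref{lem Fan},
\begin{equation}\label{eq final}
\theta=\frac{2\ell}3\tr(\Ro T)\ge\frac{4n}{3(n+2)}\,\Sigma_{k_{n,p}},
\end{equation}
which is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p\le j\le n-p$ we have $k_{n,j}\ge k_{n,p}$, so $\Ro$ is $k_{n,j}$-positive. By Theorem \ref{thm estimate}, $\W$ is positive on $j$-forms. A harmonic form on a closed manifold satisfies
\begin{equation}\label{eq Bochner}
\int_M|\nabla\omega|^2+\langle\W\omega,\omega\rangle=0,
\end{equation}
so every harmonic $j$-form vanishes.
\end{proof}

\section{Rigidity of \texorpdfstring{$\mathbb{CP}^2$, $\mathbb{HP}^2$ and $\mathbb{OP}^2$}{the projective planes}}

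This section contains the proofs of Theorems \ref{thm local} and \ref{thm main}. We begin with the model spaces. For $\C$ and $\mathbb H$ the spectrum below goes back to \cite{BK}.

\begin{example}\label{ex planes}
Let $\K$ be $\C$, $\mathbb H$ or $\mathbb O$, let $p=\dim_\R\K$, and let $V=\K\oplus\K$. Every unit vector $x\in V$ lies in exactly one $\K$-line $L_x$, where the lines are $\K\oplus0$ and the subspaces $\{(ay,y):y\in\K\}$ with $a\in\K$. The curvature tensor of $\K\mathbb P^2$ is described by its Jacobi operators: that of $x$ equals $4$ on $L_x\cap x^\perp$ and $1$ on $L_x^\perp$; see \cite[Chapter 3]{Bes}.

Let $Z_1,\dots,Z_p$ be the left multiplications by an orthonormal basis of $\K$, and put
\begin{equation}\label{eq Clifford}
h_0=\begin{pmatrix}\id&0\\0&-\id\end{pmatrix},\qquad h_j=\begin{pmatrix}0&Z_j\\Z_j^T&0\end{pmatrix}\quad(1\le j\le p).
\end{equation}
These are anticommuting symmetric involutions. We claim that
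\begin{equation}\label{eq model}
\Rb(\varphi,\psi)=4\langle\varphi,\psi\rangle-\frac32\sum_{j=0}^p\langle h_j,\varphi\rangle\langle h_j,\psi\rangle-\frac52\tr\varphi\,\tr\psi .
\end{equation}
It suffices to take $\varphi=x\otimes x$ with $|x|=1$, and $\psi=y\otimes y$. Write $y=y'+y''$ with $y'\in L_x$ and $y''\perp L_x$. The $\K$-lines are the fixed spaces of the involutions $\sum c_jh_j$ with $\sum c_j^2=1$. After an orthogonal change of the $h_j$, we may thus assume that $L_x$ is the fixed space of $h_0$. Then $\langle h_jx,x\rangle=0$ for $j\ge1$, and the right side of \eqref{eq model} is
\[
4\langle x,y\rangle^2-\frac32(|y'|^2-|y''|^2)-\frac52|y|^2=-4(|y'|^2-\langle x,y\rangle^2)-|y''|^2 .
\]
This is $-R(x,y,x,y)$, so the claim follows from \eqref{eq squares}.

Since $|h_j|^2=2p$, the eigenvalues of $\Ro$ are $4-3p$, with multiplicity $p+1$, and $4$. Thus $\Sigma_\alpha=4\alpha-3p(p+1)$ for $\alpha\ge p+1$. This vanishes exactly at $\alpha=\frac34p(p+1)=k_{2p,p}$. On the other hand, $b_p(\K\mathbb P^2)=1$.
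\end{example}

The following proposition says that these are the only nonzero tensors that can occur in the presence of a parallel form.

\begin{proposition}\label{prop rigid}
Let $2\le p\le n-2$, and let $R\ne0$ be an algebraic curvature tensor with $\Sigma_{k_{n,p}}\ge0$. Suppose that a nonzero $p$-form $\omega$ is annihilated by all the endomorphisms $R(x,y)$. Then $n=2p\in\{4,8,16\}$, and up to isometry $R$ is a positive multiple of the curvature tensor of $\mathbb{CP}^2$, $\mathbb{HP}^2$ or $\mathbb{OP}^2$.
\end{proposition}

\begin{proof}
Replacing $\omega$ by $*\omega$ if necessary, we assume $p\le q=n-p$. Put $k=k_{n,p}$, and write $\Ro=\mu\id+\mathsf P-\mathsf N$ as in Lemma \ref{lem Fan}, with $\alpha=k$. Since $\W\omega=0$, inequality \eqref{eq final} holds with $\theta=0$ and must be an equality. So $\tr\mathsf N=k\mu$, and
\begin{equation}\label{eq equality}
\Theta(h)=0\ \text{ for }h\in\im\mathsf P,\qquad\Theta(h)=\ell|h|^2\ \text{ for }h\in\im\mathsf N .
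\end{equation}
This is true for every maximizer and every basis allowed in Section 3, while $\mu$, $\mathsf P$ and $\mathsf N$ depend only on $R$.

\emph{Step 1: the maximizer is real.} Suppose that it is not. By \eqref{eq equality} and parts (1) and (2) of Lemma \ref{lem bounds}, we have $\mathsf Po_{ij}=0$ and $\mathsf Nd_{ij}=0$ for all $i\ne j$. Then \eqref{eq plane} gives
\[
\mu+\mathsf P(d_{ij},d_{ij})=K_{ij}=\mu-\mathsf N(o_{ij},o_{ij}).
\]
Hence also $\mathsf Pd_{ij}=0$ and $\mathsf No_{ij}=0$. The tensors $o_{ij}$ and $d_{ij}$ span $S^2_0(V)$, so $\mathsf P=\mathsf N=0$. Then $\mu=0$ and $R=0$, a contradiction.

\emph{Step 2: the sectional curvatures.} Let $V_1$ be the real plane of the maximizer and let $V_2=V_1^\perp$. Write $g_1,g_2$ for the two parts of $g$. As in \cite{LiProd}, we decompose
\[
S^2_0(V)=S^2_0(V_1)\oplus S^2_0(V_2)\oplus\mathcal M\oplus\R\zeta,\qquad\zeta=\frac{q\,g_1-p\,g_2}{\sqrt{npq}},
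\]
where $\mathcal M$ is spanned by the tensors $o(x,y)$ with $x\in V_1$ and $y\in V_2$.

The orthonormal bases of $V_1$ and $V_2$ are arbitrary. Part (3) of Lemma \ref{lem bounds} therefore shows that
\begin{equation}\label{eq kernel}
S^2_0(V_1)\oplus S^2_0(V_2)\subset\ker\mathsf N .
\end{equation}
By part (1), an element of $\im\mathsf P$ is diagonal in all these bases, so it is a multiple of $\zeta$. It is also orthogonal to $\operatorname{diag}(\kappa_1,\dots,\kappa_n)$, which is a nonzero multiple of $\zeta$. Thus $\mathsf P=0$. As $R\ne0$ and $\tr\mathsf N=k\mu$, we have $\mu>0$, and we scale $R$ so that $\mu=4$.

Let $x\in V_1$ and $y\in V_2$ be unit vectors, and let $o=o(x,y)$. By \eqref{eq kernel}, $d(x,y)$ is congruent to $\sqrt{n/(2pq)}\,\zeta$ modulo $\ker\mathsf N$. So \eqref{eq plane} yields
\[
\mathsf N(\zeta,o)=0,\qquad\mathsf N(o,o)=\frac n{2pq}\mathsf N(\zeta,\zeta)=:c .
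\]
In particular $\mathsf N$ preserves $\mathcal M$ and $\R\zeta$. Taking the trace, we get $cpq(1+\frac2n)=\tr\mathsf N=4k$, that is, $c=3$. Hence $R(x,y,x,y)=1$ for all such $x$ and $y$.

Let the indices $i,j$ refer to $V_1$ and $a,b$ to $V_2$. Polarization gives $R_{iajb}+R_{ibja}=2\delta_{ij}\delta_{ab}$, and \eqref{eq mixed} becomes
\begin{equation}\label{eq N}
\mathsf N(o_{ia},o_{jb})=3R_{iajb}.
\end{equation}

\emph{Step 3: an orthogonal multiplication.} Identify a $p\times q$ matrix $Z$, viewed as a map $V_2\to V_1$, with $\sum Z_{ia}o_{ia}\in\mathcal M$. Let $\mathcal Z=\mathsf N(\mathcal M)$, which is nonzero because $c=3$. By \eqref{eq N}, every $Z\in\mathcal Z$ occurs in a skew matrix
\[
L=\begin{pmatrix}L_1&Z\\-Z^T&L_2\end{pmatrix}
\]
that is a linear combination of the curvature endomorphisms $R(e_j,e_b)$.

The rotations $e^{sL}$ preserve $\omega$, so each $e^{sL}\xi$ is again a real maximizer, and \eqref{eq kernel} applies to it. Thus $\mathsf N$ annihilates $e^{sL}\varphi e^{-sL}$ for all $\varphi=\varphi_1+\varphi_2\in S^2_0(V_1)\oplus S^2_0(V_2)$. Differentiating at $s=0$, we see that it annihilates $[L,\varphi]$. The diagonal blocks of $[L,\varphi]$ are traceless, and its upper right block is $Z\varphi_2-\varphi_1Z$. This block therefore lies in $\ker\mathsf N$, so it is orthogonal to $Z$:
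\[
\tr(Z^TZ\varphi_2)=\tr(ZZ^T\varphi_1)\qquad\text{for all }\varphi_1\in S^2_0(V_1),\ \varphi_2\in S^2_0(V_2).
\]
It follows that $Z^TZ$ and $ZZ^T$ are both scalar. Hence $p=q$, and
\begin{equation}\label{eq Hurwitz}
|Zy|^2=\frac1p|Z|^2|y|^2\qquad\text{for all }Z\in\mathcal Z,\ y\in V_2 .
\end{equation}

Fix a unit vector $y\in V_2$. The map $\mathcal Z\to V_1$, $Z\mapsto Zy$, is injective by \eqref{eq Hurwitz}. It is also surjective: a unit vector $x$ orthogonal to its image would give $o(x,y)\in\ker\mathsf N$, contrary to $c=3$. So $\dim\mathcal Z=p$.

By Hurwitz's theorem \cite{Hur}, a bilinear map $\R^p\times\R^p\to\R^p$ that multiplies norms is, up to isometries of the three spaces, the product of $\R$, $\C$, $\mathbb H$ or $\mathbb O$. Thus $p\in\{2,4,8\}$, and we may identify $V_1$ and $V_2$ with $\K$ in such a way that $\mathcal Z$ is the space of left multiplications.

Let $Z_1,\dots,Z_p$ be an orthogonal eigenbasis of $\mathsf N$ on $\mathcal Z$, with $|Z_j|^2=p$ and eigenvalues $\nu_j$. The vectors $Z_jy$ are orthonormal by \eqref{eq Hurwitz}, and for unit $x\in V_1$,
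\[
3=\mathsf N(o(x,y),o(x,y))=\frac1p\sum_j\nu_j\langle x,Z_jy\rangle^2 .
\]
Taking $x=Z_jy$ gives $\nu_j=3p$. By Step 2 we also have $\mathsf N\zeta=3p\,\zeta$. So $\Ro$ equals $4-3p$ on the span of the matrices \eqref{eq Clifford}, and $4$ on its orthogonal complement. This is the operator of Example \ref{ex planes}, and it determines $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
(1). Assume that $M$ is not flat. A parallel form is annihilated by the curvature endomorphisms. By Proposition \ref{prop rigid}, $n=2p$, and at each point $x$ the curvature tensor is isometric to $c(x)$ times that of $\K\mathbb P^2$, with $c(x)\ge0$. The Ricci tensor is then a multiple of the metric, so $c$ is a positive constant by Schur's lemma.

On an Einstein manifold, Lichnerowicz's identity reads
\[
\frac12\Delta|R|^2=|\nabla R|^2+F(R),
\]
where $F$ is a universal $\mathsf O(n)$-invariant homogeneous cubic polynomial. Applying it to $\K\mathbb P^2$ shows that $F$ vanishes on the model tensor, hence everywhere on $M$. Since $|R|$ is constant, $\nabla R=0$. A locally symmetric space is locally determined by its curvature tensor at one point, so $M$ is locally homothetic to $\K\mathbb P^2$.

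(2). Proposition \ref{prop rigid} applies to $-R$, and the same argument goes through with $c<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that $b_p(M)\ne0$ and that $M$ is not flat. Theorem \ref{thm estimate} gives $\W\ge0$ on $p$-forms. By \eqref{eq Bochner}, a nonzero harmonic $p$-form is parallel. Theorem \ref{thm local} and completeness then show that $n=2p$ and that the universal cover of $M$ is homothetic to $\K\mathbb P^2$. By Synge's theorem the covering has degree at most two. Its degree also divides $\chi(\K\mathbb P^2)=3$, so the covering is trivial.
\end{proof}

\section{The second Betti number}

It remains to prove Theorem \ref{thm two}. By \eqref{eq Bochner}, it is a consequence of the following estimate, in which the normal form of a two-form takes the place of the maximizer.

\begin{proposition}
If $n\ge4$, then $\langle\W\omega,\omega\rangle\ge\Sigma_{2n-4}|\omega|^2$ for every two-form $\omega$.
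\end{proposition}

\begin{proof}
Write $\omega=\sum_ic_i\,e_i\wedge f_i$ in an orthonormal basis, with $c_1\ge c_2\ge\dots\ge0$ and $\sum c_i^2=1$. Let $U_i$ be the plane spanned by $e_i$ and $f_i$. If $n$ is odd, we add the remaining line as a last summand $U_i$, with $c_i=0$. For $h\in S^2(V)$, let $h^{ij}$ be its block between $U_i$ and $U_j$.

Let $K^{ij}$ be the sum of the sectional curvatures of the coordinate planes with one vector in $U_i$ and one in $U_j$. Then
\[
\langle\W\omega,\omega\rangle=\sum_{i<j}\Big((c_i^2+c_j^2)K^{ij}-4c_ic_jR(e_i,f_i,e_j,f_j)\Big),
\]
where terms with $c_ic_j=0$ are understood to be absent. Equation \eqref{eq mixed} and the Bianchi identity give $\langle R,\det h^{ij}\rangle=-\frac32R(e_i,f_i,e_j,f_j)$.

For $j\ge2$ put
\[
x_j=\frac12\max\Big\{0,\ c_1^2+c_j^2+\frac23c_1c_j-1\Big\}.
\]
Note that $x_j=0$ if $c_j=0$. Define
\begin{align*}
T(h)={}&\sum_{i<j}\Big(2(c_i^2+c_j^2)|h^{ij}|^2+\frac83c_ic_j\det h^{ij}\Big)\\
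&+\sum_{j\ge2}x_j\Big((\tr h^{11}-\tr h^{jj})^2+4h(e_1,f_1)^2+4h(e_j,f_j)^2-4|h^{1j}|^2\Big).
\end{align*}
By Lemma \ref{lem pure}, each summand in the second line pairs to zero with every curvature tensor. Also $T(h+cg)=T(h)$. Hence $\langle\W\omega,\omega\rangle=\tr(\Ro T)$, and the case of constant curvature gives $\tr T=2(n-2)$. By Lemma \ref{lem Fan}, it suffices to show that $0\le T(h)\le|h|^2$.

We first check that $\sum_jx_j\le\frac16$. Suppose that exactly $r\ge1$ of the $x_j$ are positive, and let $s$ be the sum of the corresponding $c_j^2$. For these indices, $2x_j=\frac23c_1c_j-\sum_{l\ne1,j}c_l^2$. Therefore
\[
2\sum_jx_j\le\frac23c_1\sqrt{rs}-(r-1)s .
\]
If $r=1$, the right side is at most $\frac13$, since $c_1^2+s\le1$. If $r\ge2$, it is at most $\frac r{9(r-1)}\le\frac29$.

The terms of $T(h)$ that involve the diagonal blocks are nonnegative, and their sum is at most
\[
4\sum_{j\ge2}x_j\big(|h^{11}|^2+|h^{jj}|^2\big)\le\sum_i|h^{ii}|^2 .
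\]
For $i<j$, the block $h^{ij}$ contributes $2|h^{ij}|^2$ to $|h|^2$. Since $|\det h^{ij}|\le\frac12|h^{ij}|^2$, its contribution to $T(h)$ lies between $2m_-|h^{ij}|^2$ and $2m_+|h^{ij}|^2$, where
\[
m_\pm=c_i^2+c_j^2\pm\frac23c_ic_j-2\delta_{i1}x_j .
\]
If $i\ge2$, then $c_i^2+c_j^2\le\frac23$, so $0\le m_-\le m_+\le\frac89$. If $i=1$ and $x_j=0$, then $0\le m_-\le m_+\le1$ by the definition of $x_j$. If $i=1$ and $x_j>0$, then $m_+=1$ and $m_-=1-\frac43c_1c_j\ge\frac13$. Thus $0\le T(h)\le|h|^2$.
\end{proof}

\end{document}
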